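\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\Mod}{\mathcal{M}od\text{-}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
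\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}

\title{Uniqueness of enhancement via injective resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two main theorems of Lunts and Orlov: the
uniqueness of a DG enhancement for a quotient $D(\cA)/L$ and for its
subcategory of compact objects. The opposite of any enhancement of the compact
objects is identified with an explicit DG category of complexes over an
ordinary category of injective modules. One argument gives both theorems, and
it does not require $L$ to be generated by compact objects.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The triangulated categories of algebra and geometry are usually obtained as
homotopy categories of pretriangulated DG categories. Following Bondal and
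Kapranov \cite{BK}, such a presentation is called an \emph{enhancement}. Many
constructions are carried out in the enhancement, so one wants to know when
the triangulated category determines it up to quasi-equivalence.

The basic results on this question are due to Lunts and Orlov
\cite[Theorems 2.7 and 2.8]{LO}. They are the assertion about $D(\cA)/L$ in
the first theorem below, and the second theorem. Everything is linear over a
field $k$, and $h^Y$ is the module represented by $Y$.

\begin{theorem}[= Theorem \ref{main}]\label{imain}
Let $\cA$ be a small $k$-linear category and $L$ a localizing subcategory of
$D(\cA)$ such that the projection $\pi\colon D(\cA)\to D(\cA)/L$ admits a
right adjoint. Suppose that the objects $\pi(h^Y)$, $Y\in\cA$, are compact and
that $\Hom(\pi(h^Y),\pi(h^Z)[n])=0$ for all $Y,Z\in\cA$ and $n<0$. Then each
of the categories $D(\cA)/L$ and $(D(\cA)/L)^c$ has a unique enhancement.
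\end{theorem}

\begin{theorem}[= Theorem \ref{mainperf}]\label{imainperf}
Let $\cA$ be a small $k$-linear category and $L$ a localizing subcategory of
$D(\cA)$ generated by $L\cap D(\cA)^c$. If $\Hom(\pi(h^Y),\pi(h^Z)[n])=0$ for
all $Y,Z\in\cA$ and $n<0$, then $(D(\cA)/L)^c$ has a unique enhancement.
\end{theorem}

The idea of our proof is as follows. The generators $G=\pi(h^Y)$ may have
positive Ext groups, so the DG category they span is hard to control. We
resolve them on the right by objects $I$ which satisfy
\[
\Hom(I,I'[n])=0\quad\text{and}\quad\Hom(G,I[n])=0\qquad\text{for all } n\ne0 .
\]
By the first equality, these objects span a DG category quasi-equivalent to an
ordinary category $\cI$. By the second, the complex $\Hom(G,-)$ is, up to
quasi-isomorphism, an ordinary module over $\cI^{\op}$. Dimension shifting
shows that passing from $G$ to this module preserves all Ext groups. So the
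enhancement can be recovered from an ordinary category and some ordinary
modules, and these data can be chosen to be the same for any two enhancements.
Besides standard facts on DG modules and compact objects, the tools are
injective hulls and Brown representability.

Let us compare this with earlier proofs. Lunts and Orlov map the semi-free
$\cA$-modules to a given enhancement by a quasi-functor. They compare it with
$\pi$ by an induction over stupid truncations followed by homotopy colimits
\cite[Proposition 3.4]{LO}, and descend it to Drinfeld's DG quotient
\cite{Dr}. Then they check, separately for each theorem, that the result is a
quasi-equivalence. Canonaco and Stellari \cite{CS} extend this method to well
generated quotients. Canonaco, Neeman and Stellari \cite{CNS} combine it with
a different choice of generators to treat derived categories of arbitrary
abelian categories. Antieau \cite{An} deduces uniqueness theorems from Lurie's
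theory of prestable $\infty$-categories. Genovese and Ramos Gonz\'alez
\cite{GR} treat derived categories of Grothendieck categories by first proving
a derived Gabriel--Popescu theorem. The present proof needs no comparison of
functors along truncations, no DG quotient, no theorem of Gabriel--Popescu
type and no $\infty$-categories.

The closest predecessors are the arguments with injective objects in
\cite[Section 4]{An}, which gives uniqueness for $D^+$ of an abelian category
with enough injectives, and in \cite{GLV,GR}. In particular, Genovese, Lowen
and Van den Bergh \cite{GLV} reconstruct a DG category with a suitable left
bounded t-structure from its derived injectives. Our objects $I$ are derived
injectives for the t-structure generated by the objects $G$. That there are
enough of them follows from known results on such t-structures \cite{Bo,SS},
though we prove it directly. Lifting injective functors by Brown
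representability is the device used by Krause \cite{Kr} for pure-injective
objects. The restricted Yoneda functor to modules over a category of
injectives is also a familiar one; see, for instance, \cite[Section 6]{Go}.
Our contribution is to observe that these ideas prove the Lunts--Orlov
theorems in full. The main point is Lemma \ref{vanish}: the groups
$\Hom(I,I'[n])$ depend only on the triangulated category of compact objects,
so they may be computed in $D(\cA)$, where the negative ones vanish for a
trivial reason.

Section \ref{prelim} lists the standard facts we use, and Section
\ref{results} states the theorems together with a general criterion, Theorem
\ref{crit}. The substance of the proof is in Sections \ref{lemmas} and
\ref{cons}, which contain three lemmas and one proposition. Sections
\ref{pfcrit} and \ref{pfmain} deduce the theorems, and Section \ref{appl}
applies the criterion to Grothendieck categories and schemes.

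\section{DG categories, quasi-functors, and compact generators}\label{prelim}

All categories and functors are $k$-linear. We treat essentially small
categories as small. When quasi-functors between large DG categories occur,
these categories are regarded as small in a bigger universe.

A \emph{module} over a small category $\cU$ is a functor from $\cU^{\op}$ to
vector spaces, and we write $\Hom_{\cU}$ for morphisms of modules. Modules
form a Grothendieck category. Hence every module $M$ has an \emph{injective
hull}: an embedding in an injective module $E$ such that every nonzero
submodule of $E$ has nonzero intersection with $M$ \cite[Chapter II]{Ga}.

For a small DG category $\cB$, let $\Mod\cB$ be the DG category of right DG
modules, $\SF(\cB)$ its full DG subcategory of semi-free modules, and $D(\cB)$
the derived category. Quasi-functors, up to isomorphism, are the morphisms in
the localization of the category of DG categories at the quasi-equivalences
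\cite{To}. Invertible quasi-functors will also be called quasi-equivalences.
The following facts can be found in \cite{Ke,Ke3,Dr}.

\begin{enumerate}
\item[(D1)] $\SF(\cB)$ is pretriangulated and $H^0(\SF(\cB))\simeq D(\cB)$.
One has $\Hom_{D(\cB)}(h^Y,M[n])=H^nM(Y)$, and the modules $h^Y$ are compact
generators of $D(\cB)$. If $\cB$ is pretriangulated, the Yoneda embedding
$H^0(\cB)\to D(\cB)$ is exact. If $\cB$ is an ordinary category, $D(\cB)$ is
the derived category of the abelian category of $\cB$-modules.
\item[(D2)] A DG functor $\Phi\colon\cC\to\Mod\cB$ defines a quasi-functor
$\cC\to\SF(\cB)$ whose homotopy functor is $X\mapsto\Phi(X)\in D(\cB)$.
\item[(D3)] A quasi-functor between pretriangulated DG categories induces an
exact functor on homotopy categories. If the latter is fully faithful, the
quasi-functor is a quasi-equivalence onto the full DG subcategory given by the
essential image.
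\item[(D4)] If a DG functor $\cB'\to\cB$ is a quasi-equivalence, then so is
the extension of scalars $\SF(\cB')\to\SF(\cB)$. The inverse equivalence
$D(\cB)\to D(\cB')$ is the restriction of scalars.
\end{enumerate}

Let $\cT$ be a triangulated category with arbitrary direct sums, and let
$\cT^c$ be its subcategory of compact objects. A set $\cG\subset\cT^c$ is a
\emph{set of compact generators} if for every $X\neq0$ there are $G\in\cG$ and
$n\in\bbZ$ with $\Hom(G,X[n])\ne0$. A \emph{thick} subcategory is a strictly
full triangulated subcategory closed under direct summands. We use the
following classical results.

\begin{theo}[Neeman \cite{Ne1,Ne2,Ne3}]\label{neeman}
Suppose that $\cT$ has a set $\cG$ of compact generators.
\begin{enumerate}
\item[a)] $\cT^c$ is the smallest thick subcategory containing $\cG$. It is
essentially small and idempotent complete.
\item[b)] (Brown representability.) A contravariant cohomological functor on
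$\cT$ which turns direct sums into products is representable.
\item[c)] For a localizing subcategory $L\subset\cT$, the quotient $\cT/L$ has
direct sums. A right adjoint of $\pi\colon\cT\to\cT/L$, if it exists, is exact
and fully faithful. If $L$ is generated by $L\cap\cT^c$, then the right
adjoint exists and $\pi$ preserves compact objects.
\end{enumerate}
\end{theo}

\begin{prop}[Keller {\cite[Section 4]{Ke}}]\label{keller}
Let $\cD$ be a pretriangulated DG category such that $H^0(\cD)$ has direct
sums. If the objects of a small full DG subcategory $\cC\subset\cD$ form a set
of compact generators of $H^0(\cD)$, then $\cD$ is quasi-equivalent to
$\SF(\cC)$.
\end{prop}

\section{Enhancements and statement of the results}\label{results}

\begin{defi}
An \emph{enhancement} of a triangulated category $\cT$ consists of a
pretriangulated DG category $\cC$ and an exact equivalence
$\varepsilon\colon H^0(\cC)\to\cT$. Two enhancements $(\cC_1,\varepsilon_1)$
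and $(\cC_2,\varepsilon_2)$ are \emph{equivalent} if $H^0(\phi)$ is an
equivalence for some quasi-functor $\phi\colon\cC_1\to\cC_2$. We say that
$\cT$ has a \emph{unique enhancement} if there is exactly one equivalence
class of enhancements.
\end{defi}

These are the notions used in \cite{LO}.

\begin{theo}\label{main}
Let $\cA$ be a small $k$-linear category and $L$ a localizing subcategory of
$D(\cA)$ such that $\pi\colon D(\cA)\to D(\cA)/L$ admits a right adjoint
$\mu$. Suppose that
\begin{enumerate}
\item[a)] the objects $\pi(h^Y)$, $Y\in\cA$, are compact;
\item[b)] $\Hom(\pi(h^Y),\pi(h^Z)[n])=0$ for all $Y,Z\in\cA$ and $n<0$.
\end{enumerate}
Then each of the categories $D(\cA)/L$ and $(D(\cA)/L)^c$ has a unique
enhancement.
\end{theo}

\begin{theo}\label{mainperf}
Let $\cA$ be a small $k$-linear category and $L$ a localizing subcategory of
$D(\cA)$ generated by $L\cap D(\cA)^c$. If condition {\rm b)} above holds,
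then $(D(\cA)/L)^c$ has a unique enhancement.
\end{theo}

\begin{remark}
The hypotheses of Theorem \ref{main} do not force $L$ to be generated by
compact objects of $D(\cA)$, as Keller's example \cite{Ke2} shows. So its
assertion about compact objects goes beyond \cite[Theorem 2.8]{LO}. That
assertion is close to Antieau's criterion \cite[Theorem 8]{An}, which is
formulated for $0$-complicial prestable $\infty$-categories.
\end{remark}

Both theorems follow from a criterion in which no quotient appears. Given a
set $\cG$ of compact generators of $\cT$, call an object $X\in\cT$
\emph{discrete} if $\Hom(G,X[n])=0$ for all $G\in\cG$ and $n\ne0$.

\begin{theo}\label{crit}
Let $\cT$ be a triangulated category with direct sums and $\cG$ a set of
compact generators. Suppose that
\begin{enumerate}
\item[1)] $\Hom(G,G'[n])=0$ for all $G,G'\in\cG$ and $n<0$;
\item[2)] $\Hom(X,X'[n])=0$ for all discrete $X,X'\in\cT$ and $n<0$.
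\end{enumerate}
Then any two enhancements of $\cT^c$ are equivalent, and so are any two
enhancements of $\cT$.
\end{theo}

\section{Preliminary lemmas}\label{lemmas}

In Sections \ref{lemmas}--\ref{pfcrit} we fix $\cT$ and $\cG$ as in Theorem
\ref{crit} and put $\cS=\cT^c$.

An \emph{ambient category} is a compactly generated triangulated category
$\cK$ with a fully faithful exact functor $\cS\to\cK^c$, which we treat as an
inclusion. The category $\cT$ is ambient. By (D1), so is $D(\cC)$ for any
enhancement $\cC$ of $\cS$. We do not know in advance that these are
equivalent, so we work with an arbitrary ambient category $\cK$. Put
\[
\cK^{\ge0}=\{X\in\cK\mid \Hom(G,X[n])=0\text{ for all }G\in\cG,\ n<0\}.
\]
Condition 1) says that $\cG\subset\cK^{\ge0}$.

Let $\cU\subset\cS$ be the smallest strictly full subcategory which contains
$0$ and all $G[n]$ with $G\in\cG$, $n\ge0$, and is closed under extensions. It
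does not depend on $\cK$. Every $X\in\cK$ gives a $\cU$-module
\[
y(X)=\Hom_{\cK}(-,X)|_{\cU}.
\]
The objects with no nonzero morphisms to a given object form a class closed
under extensions. Therefore
\begin{equation}\label{yzero}
y(X[-n])=0\qquad\text{for } X\in\cK^{\ge0},\ n>0 .
\end{equation}

\begin{lemma}\label{lift}
For every injective $\cU$-module $E$ there is an object $I_E\in\cK$ with an
isomorphism $y(I_E)\cong E$ such that $y$ induces bijections
\[
\Hom_{\cK}(X,I_E)\cong\Hom_{\cU}(y(X),E),\qquad X\in\cK .
\]
\end{lemma}

\begin{proof}
The functor $X\mapsto\Hom_{\cU}(y(X),E)$ is cohomological because $E$ is
injective. It turns direct sums into products because the objects of $\cU$ are
compact. By Brown representability there are an object $I_E$ and a morphism
$u\colon y(I_E)\to E$ such that $f\mapsto u\circ y(f)$ is bijective for all
$X$. For $X\in\cU$ the Yoneda lemma identifies this bijection with the
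component of $u$ at $X$. So $u$ is an isomorphism.
\end{proof}

In particular, $E\mapsto I_E$ is a fully faithful functor, and
$\Hom(G,I_E)=E(G)$ naturally in $G\in\cG$ and $E$.

Call a $\cU$-module $E$ \emph{admissible} if it is injective and $E(G[n])=0$
for all $G\in\cG$ and $n>0$. This notion does not refer to $\cK$. An injective
module $E$ is admissible if and only if $I_E\in\cK^{\ge0}$.

\begin{lemma}\label{enough}
Every $X\in\cK^{\ge0}$ fits into an exact triangle $X\to I_E\to X'\to X[1]$
with $E$ admissible and $X'\in\cK^{\ge0}$.
\end{lemma}

\begin{proof}
Let $y(X)\subset E$ be an injective hull. Suppose that $0\ne e\in E(G[n])$ for
some $G\in\cG$ and $n>0$. The submodule generated by $e$ has nonzero
intersection with $y(X)$. So there is a morphism $f\colon C\to G[n]$ in $\cU$
such that $x=E(f)(e)$ is a nonzero element of $y(X)(C)=\Hom(C,X)$. Choose an
exact triangle
\[
G[n-1]\lto C'\stackrel{g}{\lto}C\stackrel{f}{\lto}G[n]
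\]
in $\cS$. Since $n-1\ge0$, the object $C'$ lies in $\cU$, and
$x\circ g=E(f\circ g)(e)=0$. Hence $x$ factors through $f$. But
$\Hom(G[n],X)=0$, so $x=0$, a contradiction. Thus $E$ is admissible.

By Lemma \ref{lift}, the inclusion $y(X)\subset E$ comes from a morphism
$X\to I_E$. Let $X'$ be its cone. For $G\in\cG$ and $n<0$ we have
$\Hom(G,I_E[n])=0$, and therefore
\[
\Hom(G,X'[n])\cong\Ker\bigl(\Hom(G,X[n+1])\to\Hom(G,I_E[n+1])\bigr).
\]
For $n=-1$ the map on the right is the inclusion $y(X)(G)\subset E(G)$. For
$n<-1$ its source is zero. So $X'\in\cK^{\ge0}$.
\end{proof}

The next lemma is the only place where condition 2) is used.

\begin{lemma}\label{vanish}
Let $E$ and $E'$ be admissible. In any ambient category $\cK$ we have
\begin{enumerate}
\item[a)] $\Hom(X,I_E[n])=0$ for $X\in\cK^{\ge0}$ and $n>0$;
\item[b)] $\Hom(G,I_E[n])=0$ for $G\in\cG$ and $n\ne0$;
\item[c)] $\Hom(I_E,I_{E'}[n])=0$ for $n\ne0$.
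\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from Lemma \ref{lift} and \eqref{yzero}. Since $G$ and $I_E$
lie in $\cK^{\ge0}$, we get b) and the case $n>0$ of c).

Now let $n<0$. By Lemma \ref{lift},
\[
\Hom_{\cK}(I_E,I_{E'}[n])\cong\Hom_{\cU}(y(I_E[-n]),E').
\]
By the same lemma, $y(I_E[-n])$ is the module
\[
C\longmapsto\Hom_{\cK}(C[n],I_E)\cong
\Hom_{\cU}\bigl(\Hom_{\cS}(-,C[n])|_{\cU},\,E\bigr),\qquad C\in\cU .
\]
The isomorphism is natural in $C$, and the last expression does not involve
$\cK$. So, up to isomorphism, the group $\Hom_{\cK}(I_E,I_{E'}[n])$ is the
same for all ambient categories, and we may take $\cK=\cT$. There $I_E$ and
$I_{E'}$ are discrete by b), and the group vanishes by condition 2).
\end{proof}

\section{Construction of the embedding}\label{cons}

Let $\cC$ be an enhancement of $\cS$. Put $\cD=\SF(\cC)$ and take the ambient
category $\cK=H^0(\cD)$. For each $G\in\cG$, repeated use of Lemma
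\ref{enough} gives a \emph{resolution} of $G$, that is, a sequence of exact
triangles
\begin{equation}\label{resol}
X_j\lto I_{E_j}\lto X_{j+1}\lto X_j[1],\qquad j\ge0,
\end{equation}
with $X_0=G$, all $X_j\in\cK^{\ge0}$ and all $E_j$ admissible.

Let $\cI$ be a small full subcategory of the category of admissible modules.
We call it \emph{sufficient for $\cC$} if every $G\in\cG$ has a resolution
with all $E_j\in\cI$. Such subcategories exist because $\cG$ is a set, and
they remain sufficient when enlarged. Fix one of them. Each $G\in\cG$ defines
an $\cI^{\op}$-module by evaluation:
\[
M_G(E)=E(G),\qquad E\in\cI .
\]

Let $\cJ$ be the DG category with the same objects as $\cI$ and with
$\Hom_{\cJ}(E,E')=\Hom_{\cD}(I_E,I_{E'})$. We have $H^0(\cJ)=\cI$ by Lemma
\ref{lift}, and there is no other cohomology by Lemma \ref{vanish} c). So the
usual truncation of the morphism complexes gives quasi-equivalences
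\begin{equation}\label{formal}
\cJ\longleftarrow\tau_{\le0}\cJ\lto\cI .
\end{equation}
Consider the DG functor
\[
\Phi\colon\cD^{\op}\lto\Mod\cJ^{\op},\qquad \Phi(X)(E)=\Hom_{\cD}(X,I_E).
\]
By (D2), (D4) and \eqref{formal} it defines a quasi-functor and an exact
functor
\[
\rho\colon\cD^{\op}\lto\SF(\cJ^{\op})\simeq\SF(\cI^{\op}),\qquad
R=H^0(\rho)\colon\cK^{\op}\lto D(\cI^{\op}).
\]
Restriction of scalars along \eqref{formal} does not change the cohomology of
a DG module. Hence, naturally in $X\in\cK$ and $E\in\cI$,
\begin{equation}\label{cohom}
H^m(R(X))(E)\cong\Hom_{\cK}(X,I_E[m]).
\end{equation}
By Lemma \ref{vanish} b), the complex $R(G)$ has cohomology only in degree
$0$. Thus there are isomorphisms
\begin{equation}\label{RG}
R(G)\cong M_G,
\end{equation}
natural in $G\in\cG$.

\begin{prop}\label{embed}
The functor $R$ restricts to an equivalence of $\cS^{\op}$ with the thick
subcategory of $D(\cI^{\op})$ generated by the modules $M_G$, $G\in\cG$.
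\end{prop}

\begin{proof}
Fix $G'\in\cG$. For $X\in\cK$ put
\[
A^n(X)=\Hom_{\cK}(G',X[n]),\qquad
B^n(X)=\Hom_{D(\cI^{\op})}(R(X[n]),R(G')).
\]
Both sequences of functors take exact triangles to long exact sequences, and
$R$ gives maps $r^n\colon A^n\to B^n$ compatible with these. We note two
properties.

(i) \emph{If $X\in\cK^{\ge0}$ and $n<0$, then $A^n(X)=B^n(X)=0$.} For $A^n$
this is the definition of $\cK^{\ge0}$. By \eqref{cohom} and Lemma
\ref{vanish} a), the complex $R(X[n])$ has cohomology only in degrees
$\le n<0$. So it has no nonzero morphisms to the module $R(G')\cong M_{G'}$.

(ii) \emph{If $E\in\cI$, then $r^n\colon A^n(I_E)\to B^n(I_E)$ is bijective
for all $n$, and both groups vanish for $n\ne0$.} Indeed, the DG module
$\Phi(I_E)$ is represented by $E$. By (D1), the map
$R\colon\Hom(X,I_E)\to\Hom(R(I_E),R(X))$ is therefore bijective for every
$X\in\cK$. Take $X=G'[-n]$ and use Lemma \ref{vanish} b).

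Now let $G\in\cG$ and choose a resolution \eqref{resol} with all $E_j\in\cI$.
Let $F$ be either $A$ or $B$. By (i) and (ii), the long exact sequences give
\begin{align*}
F^0(X_j)&\cong\Ker\bigl(F^0(I_{E_j})\to F^0(I_{E_{j+1}})\bigr),\\
F^{n+1}(X_j)&\cong\Coker\bigl(F^n(I_{E_j})\to F^n(X_{j+1})\bigr),\qquad n\ge0 .
\end{align*}
The first formula and (ii) show that $r^0$ is bijective on all $X_j$. The
second gives the same for $r^n$, $n>0$, by induction on $n$. The case $n<0$ is
covered by (i). For $j=0$ this says that
\[
R\colon\Hom(G',G[n])\lto\Hom(R(G[n]),R(G'))
\]
is bijective for all $G,G'\in\cG$ and $n\in\bbZ$.

In either argument, bijectivity for all $n$ is inherited by shifts, cones and
direct summands. By Theorem \ref{neeman} a), $R$ is therefore fully faithful
on $\cS^{\op}$. The essential image is thick because $\cS$ is idempotent
complete, and by \eqref{RG} it is generated by the modules $M_G$.
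\end{proof}

\section{Proof of Theorem \ref{crit}}\label{pfcrit}

Let $(\cC_1,\varepsilon_1)$ and $(\cC_2,\varepsilon_2)$ be enhancements of
$\cS=\cT^c$. Admissible modules are defined in terms of $\cS$ and $\cG$ alone.
So, by taking a union, we can choose one category $\cI$ which is sufficient
for both enhancements. Let $\cW\subset\SF(\cI^{\op})$ be the full DG
subcategory of objects lying in the thick subcategory generated by the modules
$M_G$. Apply Proposition \ref{embed} to each enhancement. By (D3) we obtain
quasi-equivalences
\[
\cC_1^{\op}\stackrel{\rho_1}{\lto}\cW\stackrel{\rho_2}{\longleftarrow}\cC_2^{\op}.
\]
Passing to opposite categories gives a quasi-equivalence
$\phi\colon\cC_1\to\cC_2$.

Next let $\cD_1$ and $\cD_2$ be enhancements of $\cT$. Their full DG
subcategories of compact objects $\cC_i\subset\cD_i$ are enhancements of
$\cT^c$, and so they are quasi-equivalent. Proposition \ref{keller} and (D4)
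now give quasi-equivalences
\[
\cD_1\simeq\SF(\cC_1)\simeq\SF(\cC_2)\simeq\cD_2 .
\]
This proves the theorem. \qed

\begin{remark}
Since \eqref{RG} is natural in $G$, the autoequivalence
$\varepsilon_2\circ H^0(\phi)\circ\varepsilon_1^{-1}$ of $\cT^c$ is isomorphic
to the identity on the full subcategory $\cG$. This is the compatibility which
Lunts and Orlov combine with ample sequences to obtain strong uniqueness
\cite[Section 9]{LO}. Their supplementary Theorems 5.4 and 6.4 also assert
that the isomorphism class of every object is preserved. We neither use nor
reprove that refinement.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{mainperf}}\label{pfmain}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\cT=D(\cA)/L$ and $\cG=\{\pi(h^Y)\}_{Y\in\cA}$. By Theorem \ref{neeman}
c), $\cT$ has direct sums and $\mu\colon\cT\to D(\cA)$ is exact and fully
faithful. Hence suitable full DG subcategories of $\SF(\cA)$ are enhancements
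of $\cT$ and $\cT^c$. This settles existence.

For uniqueness we check the hypotheses of Theorem \ref{crit}. By adjunction,
\[
\Hom_{\cT}(\pi(h^Y),X[n])\cong H^n(\mu X)(Y).
\]
If these groups vanish for all $Y$ and $n$, then $\mu X=0$ and so $X=0$.
Together with a), this shows that $\cG$ is a set of compact generators.
Condition 1) is assumption b). If $X$ and $X'$ are discrete, the same formula
shows that $\mu X$ and $\mu X'$ are isomorphic to $\cA$-modules placed in
degree $0$. Hence
\[
\Hom_{\cT}(X,X'[n])\cong\Hom_{D(\cA)}(\mu X,\mu X'[n])=0\qquad\text{for } n<0,
\]
which is condition 2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainperf}]
By Theorem \ref{neeman} c), the functor $\pi$ has a right adjoint and the
objects $\pi(h^Y)$ are compact. So Theorem \ref{main} applies.
\end{proof}

\section{Applications to Grothendieck categories and schemes}\label{appl}

Theorem \ref{crit} applies to derived categories directly, without presenting
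them as quotients.

\begin{cor}\label{groth}
Let $\fA$ be a Grothendieck category generated by a set $\cG$ of objects which
are compact in $D(\fA)$. Then each of the categories $D(\fA)$ and $D(\fA)^c$
has a unique enhancement.
\end{cor}

\begin{proof}
The category $D(\fA)$ has direct sums, and h-injective complexes provide
enhancements \cite[Chapter 14]{KS}. Let $X$ be a complex with $H^n(X)\ne0$.
Since $\cG$ generates $\fA$, some morphism $G\to\Ker d_X^n$ with $G\in\cG$ has
nonzero composition with the projection to $H^n(X)$. It defines a nonzero
morphism $G\to X[n]$ in $D(\fA)$. Hence $\cG$ is a set of compact generators,
and every discrete object is isomorphic to an object of $\fA$. Conditions 1)
and 2) hold because there are no negative Ext groups between objects of $\fA$.
\end{proof}

The assertion about $D(\fA)$ is \cite[Theorem 7.5]{LO}. For $D(\fA)^c$ compare
\cite[Theorem B]{CS} and \cite{An}. We also recover the following result of
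\cite[Section 7]{LO}, since extended to more general schemes in
\cite{CS,An,CNS}.

\begin{cor}
If $X$ is a quasi-projective scheme over $k$, then each of the categories
$D(\Qcoh X)$ and $\Perf(X)$ has a unique enhancement.
\end{cor}

\begin{proof}
The line bundles $\mathcal O_X(n)$, $n\in\bbZ$, generate $\Qcoh X$, and the
compact objects of $D(\Qcoh X)$ are exactly the perfect complexes \cite{Ne2}.
Apply Corollary \ref{groth}.
\end{proof}

\end{document}
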